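\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\xx}{\mathrm{x}}
\newcommand{\yy}{\mathrm{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ck}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\ux}{\underline{x}}

\title{Dimers on Rail Yard Graphs, without Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Boutillier, Bouttier, Chapuy, Corteel and Ramassamy computed the
  partition function and all the dimer correlations of rail yard
  graphs by means of the boson-fermion correspondence. We give a short
  proof of both results, for the whole range of weights and for
  finitely or infinitely many columns, from Kasteleyn's theorem on
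  finite graphs.

  The main point is that, for small weights, the kernel of the
  Kasteleyn matrix obeys a maximum principle, which is obtained by
  adding up the equations along a row. It forces the inverse Kasteleyn
  matrices of finite truncations to converge to the double contour
  integral. The product formula for the partition function then comes
  from one residue computation.
\end{abstract}

\maketitle

\section{Introduction}

Plane partitions, domino tilings of the Aztec diamond and pyramid
partitions are among the best understood planar dimer models. All three
are special cases of the dimer model on rail yard graphs (RYG), which
was introduced and solved by Boutillier, Bouttier, Chapuy, Corteel and
Ramassamy~\cite{BBCCR}. Their main theorem expresses the probability of
any finite set of dimers as a determinant, whose entries are explicit
double contour integrals. The proof encodes dimer coverings by
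sequences of partitions, and identifies the transfer matrices with
vertex operators. It then constructs fermionic observables for each
kind of dimer, commutes them through the vertex operators, and applies
Wick's formula. The purpose of this paper is to show that all these
steps can be dispensed with.

Let us first recall what other methods provide. The sequence of
partitions is a Schur process, whose particle correlations were found
by Okounkov and Reshetikhin~\cite{OR1}. Their formula has several
proofs without fermions. Johansson~\cite{Joh} combines the Eynard-Mehta
theorem with the asymptotic inversion of Toeplitz matrices. Borodin and
Rains~\cite{BR} combine it with the Jacobi-Trudi and skew Cauchy
identities, Aggarwal~\cite{Agg} uses Macdonald difference operators,
and Berggren and Duits~\cite{BD} treat a block Toeplitz extension
through a Riemann-Hilbert problem. These results concern particles
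which, as stressed in~\cite{BBCCR}, account for only one of the three
kinds of dimers, so that further work is needed to reach the others.

On a \emph{finite} graph there is a more direct route: one checks that
a given formula inverts the Kasteleyn matrix, and all the correlations
follow. This was done for the Aztec diamond in~\cite{CJY,BdT}, for
tower graphs in~\cite{Nic}, and an explicit inverse is now available
for a large family of other finite graphs~\cite{BBG}. The kernel of a
RYG is also known to invert its Kasteleyn matrix, see
\cite[Section~4.5]{BBCCR} and, for skew plane partitions, \cite{OR2}.
But a RYG is infinite and its Kasteleyn matrix has many inverses, so
that this identity does not by itself yield any probability. The
obstacle is pointed out in Bouttier's habilitation thesis~\cite{Bou}.

Our contribution is an elementary way past this obstacle. We keep only
the rows of ordinate $|y|<N$, and consider the difference between the
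inverse Kasteleyn matrix of this finite graph and the proposed kernel.
It satisfies a homogeneous linear equation at each odd vertex. When
these equations are added along a row, the horizontal edges telescope.
If the weights add up to less than $1/2$, it follows that the
difference is halved each time we move one row away from the cut. This
identifies the limit for small weights, and analyticity does the rest.
The only result that we import from dimer theory is the classical
Theorem~\ref{thm:kast} on finite graphs. Partitions, Schur functions,
operators and Toeplitz asymptotics do not appear.

Several ingredients are borrowed, though we prove them again. The
Kasteleyn signs, the circular contours of Lemma~\ref{lem:contours} and
the continuation in a common factor of the weights are taken
from~\cite{BBCCR}. Proposition~\ref{prop:inverse} is a scalar version
of the computation in \cite[Section~4.5]{BBCCR}, and is close to the
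verifications in~\cite{CJY,Nic,BdT}. Once the rows are summed, our
estimate is the usual one for diagonally dominant systems. Recovering a
determinant from its logarithmic derivative is also a standard device,
see e.g.~\cite{Wid}.

The paper is organized as follows. Section~\ref{sec:main} defines the
model and states the two theorems. Section~\ref{sec:kast} deals with
small weights: after some reminders (Subsection~\ref{sec:rem}), we
check that the kernel is an inverse Kasteleyn matrix
(Subsection~\ref{sec:inv}) and that it is the limit of the finite
inverses (Subsection~\ref{sec:max}). Section~\ref{sec:proofs} deduces
the partition function (Subsection~\ref{sec:enumproof}) and the
correlations (Subsection~\ref{sec:corrproof}).
Section~\ref{sec:conc} contains some final comments.

\section{Basic definitions and main results}
\label{sec:main}

\subsection{Rail yard graphs and their pure dimer coverings}

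Let $[\ell..r]$ be a nonempty interval of integers, where
$\ell=-\infty$ and $r=+\infty$ are allowed. Its elements are called
\emph{columns}. Each column $m$ has a \emph{type} $(a_m,b_m)$ with
$a_m\in\{L,R\}$ and $b_m\in\{+,-\}$, and we identify $\pm$ with
$\pm1$. The \emph{rail yard graph} $G$ has vertex set
$[2\ell-1..2r+1]\times(\mathbb{Z}+1/2)$. We write $v=(v^\xx,v^\yy)$,
and call $v$ \emph{even} or \emph{odd} according to the parity of
$v^\xx$. The even vertex $(2m,y)$ is joined to $(2m\pm1,y)$ by two
\emph{horizontal} edges, and by a \emph{diagonal edge of column $m$} to
\[
  (2m-1,y+b_m) \ \text{ if } a_m=L, \qquad
  (2m+1,y+b_m) \ \text{ if } a_m=R.
\]
The letters $\alpha$ and $\beta$ always denote even and odd vertices,
respectively. A \emph{row} is the set of vertices with a given
ordinate.

The \emph{fundamental covering} matches each even vertex $(2m,y)$ with
$(2m-1,y)$ if $y>0$, and with $(2m+1,y)$ if $y<0$. It misses the
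vertices $(2\ell-1,y)$ with $y<0$ and $(2r+1,y)$ with $y>0$, which we
call \emph{exposed}. A \emph{pure dimer covering} is a matching that
covers exactly the nonexposed vertices, and differs from the
fundamental covering in finitely many edges. This is equivalent to the
definition in~\cite{BBCCR} because, along a row, the boundary condition
determines the covering until a diagonal dimer is met. For the same
reason, pure coverings with no diagonal dimer outside a finite interval
of columns are identified with the pure coverings of the RYG made of
these columns.

\subsection{Enumeration}

Horizontal edges have weight $1$, the diagonal edges of column $m$ have
weight $x_m$, and the weight of a covering is the product of those of
its edges. The \emph{partition function} $Z(\ux)$ is the total weight
of the pure coverings.

\begin{thm}[{\cite[Section~2.4]{BBCCR}}]
  \label{thm:enum}
  As formal power series, $Z(\ux)=\Pi(\ux)$, where
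  \begin{equation}
    \Pi(\ux)=\prod_{\substack{\ell\leq i<j\leq r\\ b_i=+,\,b_j=-}} z_{ij},
    \qquad
    z_{ij}=
    \begin{cases}
      1+x_ix_j & \text{if $a_i\neq a_j$,}\\
      (1-x_ix_j)^{-1} & \text{if $a_i=a_j$.}
    \end{cases}
  \end{equation}
\end{thm}

\subsection{Correlations}

Let now the $x_m$ be nonnegative real numbers. By
Theorem~\ref{thm:enum}, $Z(\ux)$ is finite if and only if
\begin{gather}
  x_ix_j<1 \quad\text{whenever $i<j$, $a_i=a_j$, $b_i=+$ and $b_j=-$,}
  \label{eq:cc1}\\
  \sum_{i<j,\ b_i=+,\ b_j=-} x_ix_j<\infty. \label{eq:cc2}
\end{gather}
For a finite set $E$ of edges, we then set $P(E)=W(\ux;E)/Z(\ux)$,
where $W(\ux;E)$ is the total weight of the pure coverings containing
$E$. For $k\in[2\ell-1..2r+1]$, let
\begin{equation}
  \label{eq:F}
  F_k(z)=
  \frac{\displaystyle
    \prod_{\substack{(a_i,b_i)=(R,+)\\ 2i<k}}(1+x_iz)
    \prod_{\substack{(a_j,b_j)=(L,-)\\ 2j>k}}(1-x_j/z)}
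  {\displaystyle
    \prod_{\substack{(a_i,b_i)=(L,+)\\ 2i\leq k}}(1-x_iz)
    \prod_{\substack{(a_j,b_j)=(R,-)\\ 2j\geq k}}(1+x_j/z)}.
\end{equation}
The four products converge by~\eqref{eq:cc2} as soon as there is a
column of positive weight with each sign. In the remaining degenerate
case their convergence has to be assumed for $F_k$ to be defined, and
we do so. By~\eqref{eq:cc1}, no factor cancels in~\eqref{eq:F}. The
kernel of~\cite{BBCCR} is
\begin{equation}
  \label{eq:C}
  \Ck_{\alpha,\beta}=\frac{1}{(2\pi\ii)^2}\oint_{C_z}\oint_{C_w}
  \frac{F_{\alpha^\xx}(z)}{F_{\beta^\xx}(w)}\,
  \frac{w^{\beta^\yy-1/2}}{z^{\alpha^\yy+1/2}}\,
  \frac{\mathrm{d}w\,\mathrm{d}z}{z-w}.
\end{equation}
Here $C_z$ and $C_w$ are disjoint, positively oriented simple closed
curves around $0$, which are \emph{admissible} in the following sense:
(i) $C_z$ has the negative poles of $F_{\alpha^\xx}$ inside and its
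positive poles outside; (ii) $C_w$ has the positive zeros of
$F_{\beta^\xx}$ inside and its negative zeros outside; (iii) $C_z$ is
the outer curve if and only if $\alpha^\xx<\beta^\xx$.

\begin{thm}[{Dimer correlations, \cite[Section~2.5]{BBCCR}}]
  \label{thm:corr}
  Assume \eqref{eq:cc1} and \eqref{eq:cc2}, and let $E$ consist of the
  $s$ edges $(\alpha_1,\beta_1),\ldots,(\alpha_s,\beta_s)$. Then
  \begin{equation}
    \label{eq:corr}
    P(E)=(-1)^{H(E)}\prod_m x_m^{n_m}\,
    \det_{1\leq i,j\leq s}\Ck_{\alpha_i,\beta_j},
  \end{equation}
  where $H(E)$ counts the horizontal edges of $E$ whose right endpoint
  is even, and $n_m$ counts its diagonal edges of column $m$.
\end{thm}

Before turning to the proofs, let us make sure that \eqref{eq:C} is
well defined.

\begin{lem}
  \label{lem:contours}
  There are admissible contours that remain admissible when the weights
  are decreased. The integral \eqref{eq:C} is the same for all
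  admissible contours.
\end{lem}

\begin{proof}
  Take for $C_z$ and $C_w$ the circles with real diameters
  $[-\rho_-,\rho_+]$ and $[-\rho'_-,\rho'_+]$, where the four positive
  numbers satisfy
  \begin{align*}
    \rho_-&>x_j \ \text{ for $j$ of type $(R,-)$, $2j\geq\alpha^\xx$}, &
    \rho_+x_i&<1 \ \text{ for $i$ of type $(L,+)$, $2i\leq\alpha^\xx$},\\
    \rho'_+&>x_j \ \text{ for $j$ of type $(L,-)$, $2j>\beta^\xx$}, &
    \rho'_-x_i&<1 \ \text{ for $i$ of type $(R,+)$, $2i<\beta^\xx$}.
  \end{align*}
  These inequalities give (i) and (ii), and persist for smaller
  weights. Each of the four families of weights is summable, so has a
  largest element unless it is empty. If $\alpha^\xx<\beta^\xx$, the
  indices constraining $\rho_+$ and $\rho'_+$ satisfy $i<j$. Hence
  \eqref{eq:cc1} lets us take $\rho_+>\rho'_+$, while nothing prevents
  $\rho_->\rho'_-$. If $\alpha^\xx>\beta^\xx$, we similarly take
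  $\rho'_->\rho_-$ and $\rho'_+>\rho_+$. This gives (iii).

  For the second claim, let $g$ be the factor of the integrand that
  involves only the variable of the inner contour, and let $S$ consist
  of $0$ and the poles of $g$ that this contour must enclose. Up to a
  constant factor, the inner integral is the singular part of $g$ along
  $S$: the unique function holomorphic off $S$ and vanishing at
  infinity whose difference with $g$ is holomorphic near $S$. So it
  does not depend on the inner contour. The outer contour always
  encloses $S$, and Cauchy's theorem concludes.
\end{proof}

\section{Kasteleyn matrices}
\label{sec:kast}

Throughout this section $\ell$ and $r$ are finite, and the weights are
\emph{small}, which means that $x_m\geq0$ and $\sum_m x_m<1/2$. Our
goal is to identify $\Ck$ as a limit of inverses of finite Kasteleyn
matrices.

\subsection{Reminders}
\label{sec:rem}

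We rely on the following classical statement.

\begin{thm}[\cite{Kas,Per,Ken}]
  \label{thm:kast}
  Consider a finite plane bipartite graph whose bounded faces are
  bounded by simple cycles, with nonnegative edge weights and a perfect
  matching of positive weight. Give signs to the edges so that their
  product around each bounded face of degree $2d$ is $(-1)^{d-1}$, and
  let $K(\beta,\alpha)$ be the signed weight of the edge
  $(\alpha,\beta)$, or $0$ if there is no such edge. Then $K$ is
  invertible, and a perfect matching drawn with probability
  proportional to its weight contains the distinct edges
  $(\alpha_1,\beta_1),\ldots,(\alpha_s,\beta_s)$ with probability
  \[
    \prod_{i=1}^s K(\beta_i,\alpha_i)\,
    \det_{1\leq i,j\leq s}K^{-1}(\alpha_i,\beta_j).
  \]
\end{thm}

In $G$, we give the sign $-1$ to the horizontal edges whose right
endpoint is even, and $+1$ to all other edges. Let $\Kk(\beta,\alpha)$
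be the resulting matrix of signed weights. The prefactor
in~\eqref{eq:corr} is then $\prod_i\Kk(\beta_i,\alpha_i)$. A bounded
face of $G$ lies between two consecutive rows and between diagonal
edges of two consecutive columns $m,m+1$. It has $4$ edges if
$a_ma_{m+1}=RL$, $6$ if $a_m=a_{m+1}$, and $8$ if $a_ma_{m+1}=LR$.
Respectively $1$, $2$ and $3$ of them are negative, so the sign
condition holds.

For an integer $N\geq1$, let $G_N$ be the subgraph induced by the
nonexposed vertices with $|y|<N$. Its bounded faces are faces of $G$,
so that Theorem~\ref{thm:kast} applies to the restriction $\Kk_N$ of
$\Kk$ to $G_N$. Its perfect matchings, completed by the fundamental
covering, form an increasing family that exhausts the pure coverings.
With obvious notation, we thus have
\begin{equation}
  \label{eq:mono}
  Z_N(\ux)\uparrow Z(\ux), \qquad W_N(\ux;E)\uparrow W(\ux;E)
  \qquad (N\to\infty).
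\end{equation}

\subsection{Inverse Kasteleyn matrix}
\label{sec:inv}

The functions $F_k$ and $1/F_k$ are holomorphic in the annulus
$1/2<|z|<2$, and $[z^n]$ will denote a Laurent coefficient in this
annulus. For any vertex $v$ and any $h\in\mathbb{Z}+1/2$, set
\[
  \phi_h(v)=[z^{v^\yy+h}]\,F_{v^\xx}(z), \qquad
  \phi^*_h(v)=[z^{-v^\yy-h}]\,\frac{1}{F_{v^\xx}(z)}.
\]
Both decay exponentially in $|h|$. Taking $|z|=1$ and $|w|=2/3$ or
$3/2$ in~\eqref{eq:C}, and expanding $1/(z-w)$ as a geometric series,
we get
\begin{equation}
  \label{eq:green}
  \Ck_{\alpha,\beta}=
  \begin{cases}
    \phantom{-}\sum_{h>0}\phi_h(\alpha)\phi^*_h(\beta)
      & \text{if $\alpha^\xx<\beta^\xx$,}\\[2pt]
    -\sum_{h<0}\phi_h(\alpha)\phi^*_h(\beta)
      & \text{if $\alpha^\xx>\beta^\xx$.}
  \end{cases}
\end{equation}
On the unit circle, $|F_k|^{\pm1}\leq\prod_m(1-x_m)^{-1}\leq2$. By the
Cauchy-Schwarz inequality and Parseval's identity, it follows that
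\begin{equation}
  \label{eq:bound}
  |\Ck_{\alpha,\beta}|\leq4.
\end{equation}

We need two properties that can be read off~\eqref{eq:F}. First, set
$p_m(z)=1-x_mz^{b_m}$ if $a_m=L$, and $p_m(z)=1+x_mz^{b_m}$ if
$a_m=R$. Then
\begin{equation}
  \label{eq:rec}
  (F_{2m-1},F_{2m+1})=
  \begin{cases}
    (p_mF_{2m},\,F_{2m}) & \text{if $a_m=L$,}\\
    (F_{2m},\,p_mF_{2m}) & \text{if $a_m=R$.}
  \end{cases}
\end{equation}
Second, $F_{2\ell-1}$ and its reciprocal are power series in $1/z$,
while $F_{2r+1}$ and its reciprocal are power series in $z$.

\begin{prop}
  \label{prop:inverse}
  If $\beta'$ is exposed, then $\Ck_{\alpha,\beta'}=0$ for all
  $\alpha$. If $\beta$ is not exposed, then
  $\sum_\alpha\Kk(\beta,\alpha)\Ck_{\alpha,\beta'}=\delta_{\beta,\beta'}$
  for all $\beta'$.
\end{prop}

\begin{proof}
  Write $\beta=(k,y)$ and $\beta'=(k',y')$. If $k'=2\ell-1$ and $y'<0$,
  the second property gives $\phi^*_h(\beta')=0$ for $h<0$. If
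  $k'=2r+1$ and $y'>0$, it gives $\phi^*_h(\beta')=0$ for $h>0$. The
  first claim follows from~\eqref{eq:green}.

  A diagonal edge of column $m$ that ends at $\beta$ starts at
  $(2m,y-b_m)$, and contributes
  $x_m\phi_h(2m,y-b_m)=[z^{y+h}]\,x_mz^{b_m}F_{2m}$ to
  $\sum_\alpha\Kk(\beta,\alpha)\phi_h(\alpha)$. Taking the coefficient
  of $z^{y+h}$ in~\eqref{eq:rec} therefore yields
  \begin{equation}
    \label{eq:half}
    \sum_{\alpha^\xx=k-1}\Kk(\beta,\alpha)\phi_h(\alpha)=\phi_h(\beta),
    \qquad
    \sum_{\alpha^\xx=k+1}\Kk(\beta,\alpha)\phi_h(\alpha)=-\phi_h(\beta),
  \end{equation}
  the first identity for $k\neq2\ell-1$ and the second for
  $k\neq2r+1$. If $k=2\ell-1$, then $y>0$ and the first identity still
  holds for $h>0$, both sides being zero. Likewise the second one still
  holds for $k=2r+1$ and $h<0$.

  Let $S_\pm=\sum_{\pm h>0}\phi_h(\beta)\phi^*_h(\beta')$. By
  \eqref{eq:green} and \eqref{eq:half}, the left neighbours of $\beta$
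  contribute to $\sum_\alpha\Kk(\beta,\alpha)\Ck_{\alpha,\beta'}$ the
  amount $S_+$ if $k\leq k'$, and $-S_-$ if $k>k'$. The right
  neighbours contribute $-S_+$ if $k<k'$, and $S_-$ if $k\geq k'$. (On
  the boundaries, only the valid cases of~\eqref{eq:half} are used.)
  The total is $0$ for $k\neq k'$, and for $k=k'$ it is
  $S_++S_-=[z^{y-y'}]\,F_k/F_k=\delta_{y,y'}$.
\end{proof}

\subsection{A maximum principle}
\label{sec:max}

We come to the step that singles out $\Ck$ among the inverses of $\Kk$.

\begin{prop}
  \label{prop:max}
  For all vertices $\alpha,\beta'$ of $G_N$, we have
  \[
    \bigl|\Kk_N^{-1}(\alpha,\beta')-\Ck_{\alpha,\beta'}\bigr|
    \leq 4\cdot2^{\,|\alpha^\yy|-N-1/2}.
  \]
\end{prop}

\begin{proof}
  Fix $\beta'$ and set
  $u(\alpha)=\Kk_N^{-1}(\alpha,\beta')-\Ck_{\alpha,\beta'}$, the first
  term being read as $0$ when $\alpha$ is not in $G_N$. By
  Proposition~\ref{prop:inverse},
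  \begin{equation}
    \label{eq:harm}
    \sum_\alpha\Kk(\beta,\alpha)u(\alpha)=0
    \qquad\text{for every odd vertex $\beta$ of $G_N$.}
  \end{equation}
  Let $\alpha=(2m,y)$ be in $G_N$. If $y>0$, we add the
  equations~\eqref{eq:harm} over the odd vertices of row $y$ lying to
  the left of $\alpha$. If $y<0$, we add them over those lying to its
  right. None of these vertices is exposed. The terms coming from
  horizontal edges telescope, and leave $-u(\alpha)$ in the first case
  and $u(\alpha)$ in the second. Each other term has the form
  $x_ju(2j,y-b_j)$, and each column $j$ provides at most one of them.
  Denoting by $U_y$ the maximum of $|u|$ over row $y$, we obtain
  \[
    U_y\leq\tfrac12\max(U_{y-1},U_{y+1}) \qquad\text{for $|y|<N$.}
  \]
  In particular, the maximum of $U_y$ over $|y|\leq N+1/2$ is attained
  at $y=\pm(N+1/2)$, where it is at most $4$ by~\eqref{eq:bound}. By
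  induction on $n$, we get $U_y\leq4\cdot2^{-n}$ for
  $|y|\leq N+1/2-n$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Computation of the partition function}
\label{sec:enumproof}

We keep the assumptions of Section~\ref{sec:kast} for the moment, and
write $\partial_m=\partial/\partial x_m$. Let $D_m$ be the set of
diagonal edges of column $m$.

\begin{lem}
  \label{lem:sum}
  If $b_m=+$, then
  $\sum_{(\alpha,\beta)\in D_m}\Ck_{\alpha,\beta}=\partial_m\log\Pi$.
\end{lem}

\begin{proof}
  The edges of $D_m$ join $\alpha=(2m,y)$ to $\beta=(k,y+1)$, where
  $k=2m\pm1$ is such that $F_k=p_mF_{2m}$. We have
  $\phi_h(\alpha)\phi^*_h(\beta)=c(y+h)$, with
  $c(n)=[z^n]F_{2m}\cdot[z^{-n-1}](1/F_k)$. Since $1/p_m$ is a power
  series in $z$, we find $\sum_nc(n)=[z^{-1}](1/p_m)=0$. The two
  expressions in~\eqref{eq:green} thus coincide:
  \[
    \Ck_{\alpha,\beta}=\sum_{n>y}c(n)=-\sum_{n<y}c(n).
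  \]
  Using the first one for $y>0$ and the second for $y<0$, we obtain the
  absolutely convergent sum
  \[
    \sum_{(\alpha,\beta)\in D_m}\Ck_{\alpha,\beta}
    =\sum_{n\in\mathbb{Z}}n\,c(n)
    =[z^{-1}]\frac{zF'_{2m}}{F_k}
    =\frac{1}{2\pi\ii}\oint_{|z|=1}\frac{z}{p_m(z)}\,
    \frac{F'_{2m}(z)}{F_{2m}(z)}\,\mathrm{d}z.
  \]
  The origin gives no residue. Each column $j>m$ of type $(L,-)$ gives
  a zero of $F_{2m}$ at $x_j$, with residue $x_j/p_m(x_j)$. Each column
  $j>m$ of type $(R,-)$ gives a pole at $-x_j$, with residue
  $x_j/p_m(-x_j)$. The residue is thus $x_j/(1-x_mx_j)$ if $a_j=a_m$,
  and $x_j/(1+x_mx_j)$ otherwise. In both cases it equals
  $\partial_m\log z_{mj}$.
\end{proof}

\begin{prop}
  \label{prop:small}
  For $\ell,r$ finite and small weights, $Z(\ux)$ is finite and
  \eqref{eq:corr} holds.
\end{prop}

\begin{proof}
  As $Z$ increases with the weights, we may take them positive to prove
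  that it is finite. Let $b_m=+$. The expected number of dimers of
  $G_N$ in $D_m$ is $x_m\partial_m\log Z_N$. By Theorem~\ref{thm:kast},
  $\partial_m\log Z_N$ is therefore the sum of the nonnegative numbers
  $\Kk_N^{-1}(\alpha,\beta)$ over the edges of $D_m$ that lie in $G_N$.
  On every edge of $D_m$, the number $\Ck_{\alpha,\beta}$ is
  nonnegative too: it vanishes if $\beta$ is exposed, and is the limit
  of $\Kk_N^{-1}(\alpha,\beta)$ otherwise. So
  Proposition~\ref{prop:max} and Lemma~\ref{lem:sum} give
  \begin{equation}
    \label{eq:ineq}
    \partial_m\log Z_N\leq\partial_m\log\Pi+
    \sum_{|y|<N}4\cdot2^{\,|y|-N-1/2}\leq\partial_m\log\Pi+8.
  \end{equation}
  Each row of $G_N$ has as many even as odd vertices, so the sum of
  $\beta^\yy-\alpha^\yy$ over a perfect matching is zero. Consequently,
  a matching with no diagonal dimer in the $+$ columns is the
  fundamental one, and
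  \begin{equation}
    \label{eq:init}
    Z_N=Z=\Pi=1 \qquad\text{when the weights of all $+$ columns vanish.}
  \end{equation}
  Integrating \eqref{eq:ineq} from there, we get $Z_N\leq e^4\,\Pi$,
  and $Z$ is finite.

  If an edge of $E$ has an exposed endpoint, both sides
  of~\eqref{eq:corr} vanish by Proposition~\ref{prop:inverse}.
  Otherwise we apply Theorem~\ref{thm:kast} to $G_N$ and let
  $N\to\infty$, using \eqref{eq:mono} and Proposition~\ref{prop:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
  A monomial involves finitely many columns, so we may assume $\ell$
  and $r$ finite. On the open set of small positive weights, the series
  $Z$ converges and can be differentiated term by term. For $b_m=+$,
  Proposition~\ref{prop:small} and Lemma~\ref{lem:sum} give
  \[
    x_m\partial_m\log Z=\sum_{e\in D_m}P(\{e\})
    =x_m\sum_{(\alpha,\beta)\in D_m}\Ck_{\alpha,\beta}
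    =x_m\partial_m\log\Pi.
  \]
  Hence $Z/\Pi$ does not depend on the weights of the $+$ columns, and
  equals $1$ by~\eqref{eq:init}. Two convergent power series that agree
  on an open set are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr}}
\label{sec:corrproof}

Let $\ux$ satisfy \eqref{eq:cc1} and \eqref{eq:cc2}. For each pair
$(\alpha_i,\beta_j)$ we fix contours as in Lemma~\ref{lem:contours},
which serve for all weights smaller than $\ux$.

Suppose first that $\ell$ and $r$ are finite, and consider the weights
$t\ux$ with $t\in[0,1]$. The integrand in~\eqref{eq:C} is rational in
$t$, and has no pole for $t\in[0,1]$ and $z,w$ on the contours. The
right-hand side of~\eqref{eq:corr} is therefore analytic in $t$ near
$[0,1]$. The left-hand side is $W(t\ux;E)/Z(t\ux)$, a ratio of power
series in $t$ with nonnegative coefficients. Both converge at $t=1$ by
Theorem~\ref{thm:enum}, and $Z\geq1$. This ratio is thus analytic on
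$(0,1)$ and continuous on $[0,1]$. The two sides agree for small $t$ by
Proposition~\ref{prop:small}, hence for $t=1$.

In general, we replace $x_m$ by $0$ for $|m|>n$. For $n$ large, this
is the model on a RYG with finitely many columns that contains $E$, and
with the same functions~\eqref{eq:F}, so \eqref{eq:corr} holds. As
$n\to\infty$, $Z$ and $W$ converge monotonically to their values at
$\ux$, and the integrands in~\eqref{eq:C} converge uniformly on the
contours. \hfill$\square$

\begin{rem}
  We also recover the fact, shown in \cite[Section~4.5]{BBCCR}, that
  $\Ck$ is a two-sided inverse of $\Kk$ once the exposed vertices are
  removed. For small weights, one side is
  Proposition~\ref{prop:inverse} and the other is the limit of
  $\Kk_N^{-1}\Kk_N=1$. Each entry of these identities is a finite sum,
  and extends to all weights by the two steps above.
\end{rem}

\section{Conclusion}
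\label{sec:conc}

We have derived the partition function and the correlations of the RYG
dimer model from Kasteleyn's theorem for finite graphs. The explicit
form of the kernel comes from the recursion~\eqref{eq:rec} and from the
one-sided expansions of $F_{2\ell-1}$ and $F_{2r+1}$, that is to say
from a Wiener-Hopf factorization. Its probabilistic meaning comes from
Proposition~\ref{prop:max}. The applications given in~\cite{BBCCR}, to
the enumeration by flips and to the Aztec diamond, follow from
Theorems~\ref{thm:enum} and~\ref{thm:corr} as they do there.

The proof of Proposition~\ref{prop:max} makes no use of the vertical
periodicity of the weights. It only requires a bounded inverse, and
that the diagonal edges ending in each row have small total weight. It
would be interesting to apply it to the periodic weights of~\cite{BD},
where the continuation to large weights should be more delicate.

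\end{document}
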